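\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\L{\mathcal{L}}
\def\F{\mathcal{F}}
\def\sm{\setminus}
\def\se{\subseteq}
\def\eps{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\MST}{MST}

\begin{document}

\title{Below a factor of two for minimum $k$-cut\\ and for spanning tree interdiction with two weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In minimum spanning tree (MST) interdiction, edges are deleted within a budget so as to maximize the MST weight of the remaining graph. In the blocker version, a target weight must be reached at minimum cost. The known approximation barrier of $2$ already appears when the edge weights take two values, and in that case the blocker version is the minimum $k$-cut problem.

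We show how to get below $2$ for these problems. We give a deterministic polynomial time algorithm with ratio $2-\Omega(1/\log k)$, where $k$ is the number of tree edges that are forced to become heavier. For minimum $k$-cut, the best ratio previously known in polynomial time was $2-O(1/k)$. For every fixed $\rho>0$, we also obtain ratio $2-\Omega(\rho)$ in time $2^{O(k^\rho)}$ times a polynomial. Earlier algorithms with a constant ratio below $2$ need time at least exponential in $k$.

Both algorithms come from a reduction to small-set expansion, and the reduction has a converse. A constant ratio below $2$ is attainable in polynomial time if and only if the search version of gap small-set expansion, with the set size part of the input, can be solved in polynomial time.
\end{abstract}

\section{Introduction}

An interdiction problem has two players. The \emph{leader} pays to destroy part of a structure, and the \emph{follower} then solves an optimization problem on what remains. When the follower builds a minimum spanning tree, the leader's problem measures how much more expensive a network can become after a limited attack. The problem is NP-hard, so one must either allow exponential time, as in the exact algorithm of Weninger and Fukasawa \cite{WF}, or accept an approximate answer.

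The work on approximation has converged on the factor $2$, for a simple reason. The leader gains by cutting the graph of light edges into pieces. An algorithm that cuts off pieces one at a time pays for the whole boundary of each. An optimal solution may instead choose pieces that border one another, so that every deleted edge serves two pieces.

Under the Small Set Expansion Hypothesis, such pieces cannot be found in polynomial time. This leaves two questions. Is small-set expansion the only obstacle, or are there other reasons why $2$ is hard to beat? And how much time does it take to beat it? We address both for instances with two distinct weights. This case underlies the hardness results cited below, and it was the hardest of the weight ranges tested in \cite{WF}.

\subsection{Problem statement}\label{sec:problem}

We are given a connected loopless multigraph $G$ on $n$ vertices, with rational costs $c_e>0$ and weights $w_e\in\{w_0,w_1\}$, where $0\le w_0<w_1$. We write $c(X)=\sum_{e\in X}c_e$, and we take the MST weight of a disconnected graph to be $\infty$. The \emph{two-weight interdiction problem} is to maximize $\MST(G-X)$ subject to $c(X)\le C$. The \emph{two-weight blocker problem} is to minimize $c(X)$ subject to $\MST(G-X)\ge R$.

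Let $H=(V,E)$ be the spanning subgraph formed by the edges of weight $w_0$, and let $\kappa$ count connected components. For $X\se E$ define
\[
g(X)=\kappa(H-X)-\kappa(H),\qquad\qquad b(k)=\min\{c(X):g(X)\ge k\}.
\]
We call $g(X)$ the \emph{gain} of $X$. It is the drop in rank in the graphic matroid of $H$, so $g$ is supermodular. By Kruskal's algorithm, whenever $G-X$ is connected,
\begin{equation}\label{eq:mst}
\MST(G-X)=\MST(G)+(w_1-w_0)\,g(X\cap E).
\end{equation}
Solutions that disconnect $G$ are handled by one minimum cut computation. Apart from these, the interdiction problem asks for the largest $k$ with $b(k)\le C$. The blocker problem asks for $b(k)$, where $k=\lceil (R-\MST(G))/(w_1-w_0)\rceil$. In both cases we use $k$ for this number and assume $k\ge1$. An approximation of the gain approximates both the final MST weight and its increase.

The \emph{minimum $k$-cut problem} asks for the cheapest edge set whose deletion leaves at least $k$ components, that is, for $b(k-\kappa(H))$. Any connected graph $H$ occurs in a two-weight instance: give its edges weight $0$ and add a spanning tree of weight-$1$ edges of prohibitive cost. The MST weight then equals the gain.

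We describe small-set expansion in matrix form. An \emph{expansion instance} is a symmetric nonnegative rational matrix $A$ with row sums at most $1$, together with an integer $s\ge1$. For a nonempty set $S$ of indices, write $A(S,S)=\sum_{u,v\in S}A_{uv}$, and call $A(S,S)/|S|$ the \emph{retention} of $S$. In a regular graph, this is one minus the edge expansion of $S$. For $\eps,\eta\in(0,1]$, an \emph{$(\eps,\eta)$-procedure} is an algorithm with the following guarantee:
\begin{quote}
if some set of size at most $s$ has retention at least $1-\eps$, then the algorithm returns a set of size at most $s$ with retention at least $\eta$.
\end{quote}
Requiring row sums exactly $1$ would only change $\eta$ by a factor of $2$. Indeed, add $M$ new indices, where $M$ is at least $2s/\eta$ and at least the order of $A$, and spread the missing weight of every row evenly over them. All new entries are at most $1/M$, so they add at most $\eta/2$ to the retention of a set of size at most $s$.

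\subsection{Prior work}

MST interdiction is NP-hard \cite{LC}. Frederickson and Solis-Oba \cite{FS} proved this for unit costs by a reduction from minimum $k$-cut, and gave a logarithmic approximation. The ratio was improved to $14$ by Zenklusen \cite{Z}, to $4$ by Linhares and Swamy \cite{LS}, and recently to $2+\eps$ by Luo, Wang, Wang and Yu \cite{LWWY}. Logarithmic ratios for the blocker version and for the increase in weight appear in \cite{ORS}. All of these allow arbitrary weights. For two weights, a $2$-approximation is due to Engelberg et al.\ \cite{EKLN}.

Minimum $k$-cut is solvable in polynomial time for fixed $k$ \cite{GH}. Saran and Vazirani \cite{SV} gave a $(2-2/k)$-approximation and conjectured that every constant ratio below $2$ is intractable. Lagrangian algorithms also achieve ratio $2$ \cite{B,RS}, and greedy splitting achieves a ratio of about $2-h/k$ in time $n^{O(h)}$ \cite{XCY}. To our knowledge, no ratio better than $2-O(1/k)$ was known in polynomial time.

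Gupta, Lee and Li obtained a constant ratio below $2$ in time $2^{O(k^6)}n^{O(1)}$ \cite{GLL1}, and then ratio $1.81$ in time $2^{O(k^2)}n^{O(1)}$ \cite{GLL2}. Lokshtanov, Saurabh and Surianarayanan \cite{LSS} obtained ratio $1+\eps$ in time $(k/\eps)^{O(k)}n^{O(1)}$.

The Small Set Expansion Hypothesis was introduced by Raghavendra and Steurer \cite{RaS}. Manurangsi \cite{M} showed that it implies the Saran--Vazirani conjecture. The same threshold for maximizing the number of components, and hence for two-weight interdiction, is proved in \cite{AACR,LWWY}. We know of no reduction in the opposite direction.

\subsection{Our contributions}

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ such that two-weight interdiction, the two-weight blocker problem and minimum $k$-cut each have deterministic algorithms with
\begin{enumerate}
\item[(a)] ratio $2-\alpha/\log_2(2k)$, in polynomial time;
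\item[(b)] ratio $2-\alpha\rho$, in time $2^{O(k^\rho)}$ times a polynomial, for every fixed $\rho\in(0,1]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:equiv}
The following statements about deterministic polynomial time algorithms are equivalent.
\begin{enumerate}
\item[(i)] Two-weight interdiction has a $(2-\gamma)$-approximation for some constant $\gamma>0$.
\item[(ii)] Minimum $k$-cut, or equivalently the two-weight blocker problem, has a $(2-\gamma)$-approximation for some constant $\gamma>0$.
\item[(iii)] There is an $(\eta,\eta)$-procedure for some constant $\eta>0$.
\end{enumerate}
\end{theorem}

So the Saran--Vazirani conjecture, read as the negation of (ii), is itself a statement about small-set expansion. Note that (iii) concerns a search problem in which $s$ may be a vanishing fraction of the number of indices. By \cite{M} and Theorem~\ref{thm:equiv}, the Small Set Expansion Hypothesis rules out (iii) unless $\mathrm{P}=\mathrm{NP}$. We do not claim the reverse implication. We were also unable to extend the algorithms to three or more weights.

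In Section~\ref{sec:split} we give the main step, which uses one call to a procedure to find a group of components that cost less than twice the optimal rate. It starts from an observation of Gupta, Lee and Li \cite{GLL1}: when greedy splitting makes no progress, the near-minimum cuts form a laminar family. The new ingredient is a rule that assigns each end of each edge to at most one of these cuts, which turns the whole family into a single expansion instance.

In Section~\ref{sec:sse} we give a procedure whose running time depends exponentially only on $s^{O(\eps)}$. It adapts the algorithm of Arora, Barak and Steurer \cite{ABS} and the local random walk algorithms of \cite{KL,OT}. In Section~\ref{sec:approx} we combine these with the Lagrangian bound of \cite{B,RS} to prove Theorem~\ref{thm:main}. In Section~\ref{sec:converse} we finish the proof of Theorem~\ref{thm:equiv}, by adapting the reduction of \cite{M} to sets of any size. We make no attempt to optimize constants.

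\section{Cheap splits}\label{sec:split}

Think of the costs as scaled so that an optimal solution pays about $1$ for each new component. Cutting off a single component should then cost about $2$, and we want to find a group of components that cost noticeably less on average.

Fix an $(\eps,\eta)$-procedure, and define
\begin{equation}\label{eq:const}
\theta=\frac{\eta}{160},\qquad \beta=\frac{\eps\theta}{35},\qquad \delta=\frac{\beta}{4}=\frac{\eps\eta}{22400}.
\end{equation}
A \emph{cheap split} of a graph $H$ is a pair $(Z,\ell)$, where $Z$ is an edge set and $\ell\ge1$ is an integer, such that $g(Z)\ge\ell$ and $c(Z)\le(2-\beta)\ell$. The goal of this section is the following.

\begin{theorem}\label{thm:split}
Let $H$ be a multigraph on $n$ vertices with positive costs, and let $s$ be an integer. Suppose that some edge set $X$ satisfies $1\le g(X)\le s$ and $c(X)\le(1+\beta)g(X)$. Given $H$ and $s$, we can find a cheap split with $\ell\le\max\{1,s/10\}$ in polynomial time plus at most one call to the procedure. The call has size bound $s$ and a matrix of order at most $2n$.
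\end{theorem}

The set $X$ is used only in the analysis. Let $r=g(X)$, and fix a \emph{root} vertex in each component of $H$. The components of $H-X$ that contain no root are the \emph{parts} of $X$. There are exactly $r$ of them. For a vertex set $Y$, let $\partial Y$ be the set of edges with exactly one end in $Y$, and let $d(Y)=c(\partial Y)$. For a family $\F$ of vertex sets, let $\partial\F=\bigcup_{Y\in\F}\partial Y$.

\subsection{Near-minimum cuts}

If some component of $H$ has a cut of cost at most $2-\beta$, we return it with $\ell=1$. So assume there is none. Then the \emph{excess}
\[
\ex(Y)=d(Y)-(2-\beta)
\]
is positive for every nonempty proper subset $Y$ of a component. The boundaries of the components of $H-X$ have total cost at most $2c(X)\le2(1+\beta)r$. Subtracting $(2-\beta)r$ gives
\begin{equation}\label{eq:excess}
\sum_{Y\text{ a part}}\ex(Y)\;+\sum_{\substack{Y\text{ a component of }H-X\\ \text{containing a root}}}d(Y)\;\le\;3\beta r.
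\end{equation}
Since $r\ge1$, some term of the second sum exceeds $2-\beta\ge3/2$. Hence
\begin{equation}\label{eq:slarge}
s\ge r\ge\frac1{2\beta}\ge2800.
\end{equation}

Let $\L$ be the family of all nonempty sets $Y$ that lie in one component of $H$, avoid its root, and satisfy $d(Y)\le2+\theta$. Each such cut costs at most twice the minimum cut of its component. All cuts with this property can be listed in deterministic polynomial time \cite{NNI}.

Suppose that $Y,Z\in\L$ intersect and neither contains the other. Deleting $\partial Y\cup\partial Z$ separates $Y\cap Z$, $Y\sm Z$, $Z\sm Y$ and the root from one another. The cost is at most $4+2\theta\le3(2-\beta)$, so we return this split with $\ell=3$. We may therefore assume that $\L$ is laminar, and so $|\L|\le2n$.

The next lemma lets us count each member of $\L$ as one new component.

\begin{lemma}\label{lem:select}
Given a nonempty family $\F\se\L$ with $c(\partial\F)\le(2-\beta)|\F|$, we can find a cheap split with $\ell\le|\F|$.
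\end{lemma}
\begin{proof}
Suppose that every $Y\in\F$ has a vertex that lies in no smaller member of $\F$. Deleting $\partial\F$ separates these $|\F|$ vertices from one another and from the roots, so $(\partial\F,|\F|)$ is a cheap split.

Otherwise some $Y\in\F$ is a disjoint union of members $W_1,\dots,W_p$ of $\F$, with $p\ge2$. The set $Z=\bigcup_i\partial W_i$ has gain at least $p$. Each edge of $Z$ is counted twice in $d(Y)+\sum_id(W_i)$. So
\[
c(Z)\le\tfrac12(p+1)(2+\theta)\le\tfrac34(2+\theta)p\le(2-\beta)p.\qedhere
\]
\end{proof}

\subsection{Assigning edges to cuts}

We want a graph on $\L$ in which two sets are joined by the edges that their boundaries share. The difficulty is that one edge can cross a long chain of nested sets, and we do not know which of them is a part of $X$. We give each end of an edge to at most one set, in such a way that every set loses an amount comparable to its own excess.

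For $Y\subsetneq Z$ in $\L$, say that $Y$ \emph{beats} $Z$ if
\[
c(\partial Y\cap\partial Z)>2\ex(Y)+\beta.
\]
Otherwise $Z$ beats $Y$. A set $Y\in\L$ \emph{owns} an edge $e\in\partial Y$ if it beats every other member of $\L$ that is comparable with $Y$ and has $e$ in its boundary.

For an edge $uv$, the members of $\L$ that contain $u$ but not $v$ form a chain, and at most one of them owns $uv$. So each edge has at most two owners.

\begin{lemma}\label{lem:own}
In polynomial time we can either find a cheap split with $\ell\le s/10$, or verify that for every $Y\in\L$, the edges of $\partial Y$ not owned by $Y$ have total cost at most $4\ex(Y)+\beta$.
\end{lemma}
\begin{proof}
Fix $Y\in\L$, and first consider the supersets that beat $Y$. They form a chain. If there are any, let $Z$ be the smallest. An edge that leaves both $Y$ and a superset of $Z$ also leaves $Z$. So every edge lost to a superset lies in $\partial Y\cap\partial Z$, which costs at most $2\ex(Y)+\beta$.

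Next, let $W_1,W_2,\dots$ be the maximal sets among the subsets that beat $Y$. They are disjoint. The sets $\partial W_i\cap\partial Y$ are also disjoint, and together they contain every edge lost to a subset. Let $o_i=c(\partial W_i\cap\partial Y)$. If $\sum_io_i\le2\ex(Y)$, then $Y$ satisfies the claimed bound.

Otherwise, take the smallest $p$ with $o_1+\dots+o_p>2\ex(Y)$, and let $\F=\{Y,W_1,\dots,W_p\}$. Each $o_i$ exceeds $\beta$, and $\ex(Y)\le\theta+\beta\le2\theta$. Together with \eqref{eq:slarge}, this gives
\[
|\F|=p+1\le4\theta/\beta+2\le8\theta s+2\le s/10.
\]
Since $\ex(W_i)\le o_i/2$,
\[
c(\partial\F)\le d(Y)+\sum_{i=1}^p\bigl(d(W_i)-o_i\bigr)
\le(2-\beta)|\F|+\ex(Y)-\frac12\sum_{i=1}^po_i\le(2-\beta)|\F|.
\]
Lemma~\ref{lem:select} now gives the split.
\end{proof}

From now on we assume that the second outcome of Lemma~\ref{lem:own} holds.

\subsection{The expansion instance}

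Define a matrix $A$ indexed by $\L$. For $Y\ne Z$, let $(2+\theta)A_{YZ}$ be the total cost of the edges owned by both $Y$ and $Z$. On the diagonal, let $(2+\theta)A_{YY}=2+\theta-d(Y)$. This matrix is symmetric and nonnegative. Its row sums are at most $1$, because each edge has at most two owners.

\begin{lemma}\label{lem:planted}
The family $\F^*$ of parts of $X$ that belong to $\L$ has size at most $s$ and retention at least $1-\eps$.
\end{lemma}
\begin{proof}
A part $Y\notin\L$ has $\ex(Y)>\theta$, and therefore $d(Y)\le3\ex(Y)/\theta$. By \eqref{eq:excess} there are at most $3\beta r/\theta\le r/2$ such parts, so $r/2\le|\F^*|\le s$. Also by \eqref{eq:excess}, the boundaries of all components of $H-X$ outside $\F^*$ have total cost at most $9\beta r/\theta$.

The quantity $(2+\theta)\bigl(|\F^*|-A(\F^*,\F^*)\bigr)$ is the sum of $c_e$ over all pairs $(Y,e)$ such that $Y\in\F^*$, $e\in\partial Y$, and $e$ is not owned by both $Y$ and another member of $\F^*$. For such a pair, let $Y'$ be the component of $H-X$ containing the other end of $e$.

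The pairs with $Y'\notin\F^*$ contribute at most $9\beta r/\theta$. In every other pair, $Y$ or $Y'$ fails to own $e$. Each such failure affects at most two pairs. By Lemma~\ref{lem:own} and \eqref{eq:excess}, these pairs contribute at most
\[
2\sum_{Y\in\F^*}\bigl(4\ex(Y)+\beta\bigr)\le26\beta r.
\]
The total is at most $35\beta r/\theta=\eps r\le2\eps|\F^*|$. Dividing by $2+\theta$ proves the lemma.
\end{proof}

We also need a standard way to shrink a dense set.

\begin{lemma}\label{lem:thin}
Suppose that the pairs of distinct elements of a $t$-element set carry nonnegative values with total $I$. For $2\le\ell\le t$, we can find an $\ell$-element subset whose pairs have total value at least $I\cdot\frac{\ell(\ell-1)}{t(t-1)}$.
\end{lemma}
\begin{proof}
Removing an element of least incident value keeps at least a $(t-2)/t$ fraction of the total. Repeat this until $\ell$ elements remain.
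\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
If no split has been found so far, call the procedure on $(A,s)$. By Lemma~\ref{lem:planted}, it returns a family $\F$ of size $t\le s$ with $A(\F,\F)\ge\eta t$.

Let $I(\F)$ be the total cost of the edges with two owners in $\F$. Since $(2+\theta)A_{YY}\le2\theta$ for every $Y$,
\[
2I(\F)\ge(2+\theta)\eta t-2\theta t\ge\eta t.
\]
In particular $t\ge2$. Let $\ell=\min\{t,\lfloor s/10\rfloor\}$. By \eqref{eq:slarge}, $(\ell-1)/(t-1)\ge1/20$. So Lemma~\ref{lem:thin} gives a subfamily $\F'$ of size $\ell$ with $I(\F')\ge\eta\ell/40=4\theta\ell$. Therefore
\[
c(\partial\F')\le\sum_{Y\in\F'}d(Y)-I(\F')\le(2-3\theta)\ell\le(2-\beta)\ell,
\]
and Lemma~\ref{lem:select} completes the proof.
\end{proof}

\section{Finding sets with large retention}\label{sec:sse}

We now construct the procedure used in Theorem~\ref{thm:main}. As in \cite{ABS}, there are two cases. If some random walk spreads slowly, one of its level sets has large retention. If every walk spreads quickly, the promised set can be reconstructed from a short description. We take this description to be a small sample of the set, in the manner of Maurey's empirical method, so that its length depends on $s$ and not on the order of the matrix.

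\begin{theorem}\label{thm:sse}
For $0<\eps\le1/400$, there is a deterministic $(\eps,1/32)$-procedure whose running time on a matrix of order $\nu$ is a polynomial times
\[
\min\Bigl\{\nu,\ 2^{O(\eps^{-1}\log^2(s/\eps))}\Bigr\}^{O(s^{2400\eps})}.
\]
\end{theorem}

We begin with two lemmas of a standard kind. Let $\Gamma$ be the graph on the indices in which $u\ne v$ are adjacent if $A_{uv}\ge\eps/s$. Its degrees are at most $s/\eps$.

\begin{lemma}\label{lem:local}
If some set of size at most $s$ has retention at least $1-\eps$, then some set of size at most $s$ has retention at least $1-4\eps$ and lies in a ball of radius $2\eps^{-1}\ln s$ in $\Gamma$.
\end{lemma}
\begin{proof}
Let $S$ be the given set. We divide it into pieces as follows. Pick a remaining vertex of $S$, and let $B_i$ be the ball of radius $i$ around it in the subgraph of $\Gamma$ induced by the remaining vertices. Remove, as a piece, the first $B_i$ with $|B_{i+1}|\le(1+\eps)|B_i|$. This happens with $i\le2\eps^{-1}\ln s$.

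The entries of $A$ on edges of $\Gamma$ between $B_i$ and later pieces sum to at most $2|B_{i+1}\sm B_i|\le2\eps|B_i|$, counting both orders. The entries in $S\times S$ that are smaller than $\eps/s$ sum to at most $\eps|S|$. So the entries inside pieces sum to at least $(1-4\eps)|S|$, and some piece has the required retention.
\end{proof}

\begin{lemma}\label{lem:round}
Let $p\ge1$, and let $x\ge0$ satisfy $\|x\|_1\le1$, $\|x\|_2^2\ge8/p$ and $x^\top Ax\ge\|x\|_2^2/2$. Then some set of the form $\{u:x_u>\tau\}$ has size at most $p$ and retention at least $1/32$.
\end{lemma}
\begin{proof}
Let $y_u=\max\{0,x_u-1/p\}$. The support of $y$ has size at most $p$. Since $y_uy_v\ge x_ux_v-(x_u+x_v)/p$,
\[
y^\top Ay\ge x^\top Ax-2/p\ge\|x\|_2^2/4\ge\|y\|_2^2/4.
\]
In particular $y\ne0$. By the Cauchy--Schwarz inequality,
\[
(y^\top Ay)^2\le\sum_{u,v}A_{uv}\min\{y_u,y_v\}^2\cdot\sum_{u,v}A_{uv}\max\{y_u,y_v\}^2
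\le2\|y\|_2^2\sum_{u,v}A_{uv}\min\{y_u,y_v\}^2.
\]
Let $S_t=\{u:y_u^2>t\}$. The last sum equals $\int_0^\infty A(S_t,S_t)\,dt$, and we have shown that it is at least $\|y\|_2^2/32=\frac1{32}\int_0^\infty|S_t|\,dt$. So some nonempty $S_t$ has retention at least $1/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sse}]
Let $S$ be the set from Lemma~\ref{lem:local}, and let $\eps'=4\eps\le1/100$. We try every value of $p=|S|$ and every center for the ball containing $S$. We return the first set found that has size at most $s$ and retention at least $1/32$.

Let $P=(I+A)/2$ and $T=\lceil3\log_2p\rceil$. The matrix $P$ is nonnegative, has row sums at most $1$, and has all its eigenvalues in $[0,1]$. Write $\mathbf e_v$ for the unit vector of index $v$.

\emph{Random walks.} For each index $v$ and each $t<T$, check whether $x=P^t\mathbf e_v$ satisfies the hypotheses of Lemma~\ref{lem:round}. If one does, we are done. Otherwise, whenever such an $x$ has $\|x\|_2^2\ge8/p$, we have
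\[
\|Px\|_2^2\le x^\top Px\le\tfrac34\|x\|_2^2.
\]
Multiplying by $P$ never increases the norm, and $(3/4)^T\le1/p$. Hence
\begin{equation}\label{eq:mixed}
\|P^T\mathbf e_v\|_2^2\le8/p\qquad\text{for every }v.
\end{equation}

\emph{Filtering.} Let $f$ be the indicator vector of $S$, and let $\mu_0=1-50\eps'$. Since $f^\top(I-P)f\le\eps'p/2$, the projection of $f$ onto the eigenvalues of $P$ below $\mu_0$ has squared norm at most $p/100$. Define
\[
L=\lceil3\mu_0^{-T}\rceil,\qquad Q=I-(I-P^T)^L.
\]
Here $P^T$ is the $T$-th power of $P$. From $\mu_0\ge2^{-100\eps'}$ we get $L=O(p^{300\eps'})$, so $Q$ can be computed exactly in polynomial time.

An eigenvalue $\mu$ of $P$ corresponds to the eigenvalue $1-(1-\mu^T)^L$ of $Q$. This number lies between $0$ and $\min\{1,L\mu^T\}$. If $\mu\ge\mu_0$, it is at least $1-e^{-3}>19/20$. Using \eqref{eq:mixed}, we obtain
\[
\|Qf-f\|_2^2\le\frac p{100}+\frac p{400}=\frac p{80},
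\qquad\qquad
\|Q\mathbf e_v\|_2^2\le\frac{8L^2}p.
\]

\emph{Sampling.} Let $M=640L^2=O(s^{2400\eps})$. Draw $v_1,\dots,v_M$ independently and uniformly from $S$, and let
\[
y=\frac pM\sum_{i=1}^MQ\mathbf e_{v_i}.
\]
Then $\mathbb E\,y=Qf$ and $\mathbb E\|y-Qf\|_2^2\le8L^2p/M=p/80$. So some choice of $v_1,\dots,v_M$ gives $\|y-f\|_2^2\le p/40$. The algorithm tries all $M$-tuples from the ball. The ball has at most $\min\{\nu,2^{O(\eps^{-1}\log^2(s/\eps))}\}$ elements, which gives the running time.

For each tuple, let $S'$ consist of the $p$ largest coordinates of $y$. Among the indicator vectors of $p$-element sets, that of $S'$ is closest to $y$. So for the good tuple,
\[
|S\triangle S'|\le4\|y-f\|_2^2\le p/10.
\]
Thus $|S\sm S'|\le p/20$, and $A(S',S')\ge A(S,S)-2|S\sm S'|\ge p/32$.
\end{proof}

\section{Approximation algorithms}\label{sec:approx}

We return to the notation of Section~\ref{sec:problem} and the constants of \eqref{eq:const}. Given a target gain $j$, we compute a Lagrangian lower bound and a solution that costs at most twice this bound. If that solution is not good enough, then the optimum must be very close to the bound. In that case Theorem~\ref{thm:split} applies, and it continues to apply until half of the missing gain has been collected.

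\subsection{The Lagrangian bound}

Let $1\le j\le g(E)$. In polynomial time one can compute $\lambda>0$ and two minimizers $X_1,X_2$ of $c(X)-\lambda g(X)$ over $X\se E$ such that $g(X_1)<j\le g(X_2)$ \cite{B,RS}. We divide all costs by $\lambda$, and define
\[
h(X)=c(X)-g(X),\qquad m=j-g(X_1),\qquad \Lambda=c(X_1)+m=h(X_1)+j.
\]
The function $h$ is submodular, and $h(X_1)\le h(\emptyset)=0$. So for every $k\ge j$,
\begin{equation}\label{eq:lb}
b(k)\ge h(X_1)+k\ge\frac kj\,\Lambda.
\end{equation}
For edge sets $X$ and $Z$, the gain of $Z\sm X$ in $H-X$ is $g(X\cup Z)-g(X)$. Its cost minus its gain is therefore
\begin{equation}\label{eq:residual}
h(X\cup Z)-h(X)\le h(Z)-h(X\cap Z)\le h(Z)-h(X_1).
\end{equation}

\begin{lemma}\label{lem:complete}
Any $X\se E$ can be extended in polynomial time to a set of gain at least $j$, at an additional cost of at most $2\max\{0,j-g(X)\}$.
\end{lemma}
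\begin{proof}
Assume that $i=j-g(X)$ is positive. In $H-X$, the set $X_2\sm X$ has some gain $r\ge i$. By \eqref{eq:residual} its cost is at most $r$. So the boundaries of its $r$ parts have total cost at most $2r$. Delete the $i$ cheapest of these boundaries.
\end{proof}

\subsection{Reaching a target gain}

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm 1} (input: a graph $H$ with costs, and a target $j$)
\begin{enumerate}
\item Compute $X_1$, $X_2$ and $m$. Extend $X_1$ by Lemma~\ref{lem:complete} to get the first candidate.
\item Set $X\gets X_1$. While $g(X)-g(X_1)<m/2$, apply Theorem~\ref{thm:split} to $H-X$ with $s=5m$, and add the edges of the resulting split to $X$. If no cheap split is found, return the first candidate.
\item Extend $X$ by Lemma~\ref{lem:complete} to get the second candidate. Return the cheaper candidate.
\end{enumerate}}}
\end{center}

\begin{theorem}\label{thm:target}
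Algorithm~1 runs in polynomial time plus at most $j$ calls to the procedure, each with size bound at most $5j$. It returns a set of gain at least $j$ whose cost is at most
\[
(2-\delta)\,\frac jk\,b(k)
\]
for every $k$ with $j\le k\le\min\{2j,g(E)\}$.
\end{theorem}
\begin{proof}
Each iteration increases the gain, so only the cost needs proof. Fix $k$, let $X^*$ attain $b(k)$, and let $B=(j/k)\,b(k)$. By \eqref{eq:lb}, $\Lambda\le B$.

The first candidate costs at most $c(X_1)+2m=2\Lambda-c(X_1)$. We may assume that this exceeds $(2-\delta)B$. Then $\Lambda>(1-\delta/2)B$ and $c(X_1)<\delta B$, so
\[
m=\Lambda-c(X_1)\ge B/2.
\]
Using \eqref{eq:lb} and $k\le2j$, we obtain
\begin{equation}\label{eq:tight}
c(X^*)\le2B\le4m,
\qquad\qquad
h(X^*)-h(X_1)\le\frac kj(B-\Lambda)\le\delta B\le2\delta m.
\end{equation}

We claim that step 2 always finds a split. Consider the set $X$ at the start of an iteration. All earlier splits were cheap, so $c(X\sm X_1)\le2\bigl(g(X)-g(X_1)\bigr)<m$. Let $r=g(X^*\cup X)-g(X)$ be the gain of $X^*\sm X$ in $H-X$. Then $r\ge j-g(X)>m/2$. Since $h(X^*\cup X)\ge h(X_1)$, we also have
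\[
r\le g(X^*\cup X)-g(X_1)\le c(X^*\cup X)-c(X_1)\le c(X^*)+c(X\sm X_1)\le5m.
\]
By \eqref{eq:residual} and \eqref{eq:tight},
\[
c(X^*\sm X)\le r+2\delta m\le(1+4\delta)r=(1+\beta)r.
\]
So $X^*\sm X$ satisfies the hypothesis of Theorem~\ref{thm:split} in $H-X$, which proves the claim.

Let $\ell_{\rm tot}$ be the sum of the values $\ell$ of all splits found. Before the last iteration this sum is an integer smaller than $m/2$, and the last iteration adds at most $\max\{1,m/2\}$. Hence $\ell_{\rm tot}\le m$.

For the final $X$, let $q=\min\{m,\ g(X)-g(X_1)\}$. Then $\ell_{\rm tot}\le q$ and $q\ge m/2$. The second candidate costs at most
\[
c(X_1)+(2-\beta)q+2(m-q)\le2\Lambda-\frac{\beta m}2\le2B-\frac{\beta B}4=(2-\delta)B.\qedhere
\]
\end{proof}

Taking $j=k$ gives a $(2-\delta)$-approximation for $b(k)$. This covers the blocker problem and minimum $k$-cut.

\subsection{Adaptation for the interdiction problem}

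\begin{proposition}\label{prop:budget}
Let $k$ be the largest gain achievable within budget $C$. Run Algorithm~1 for $j=1,2,\dots$, stop when its output exceeds the budget or $j>g(E)$, and keep the last affordable output. Then only values $j\le k+1$ are used. If $k\ge8/\delta$, the gain obtained is at least $k/(2-\delta/2)$.
\end{proposition}
\begin{proof}
No affordable set has gain $k+1$, which proves the first statement. We show that the output is affordable for every $j\le k/(2-\delta)$.

If $2j\le k$, apply Theorem~\ref{thm:target} with $2j$ in place of $k$. The cost is at most $b(2j)\le C$. If $2j>k$, apply it with $k$ itself. The cost is at most $(2-\delta)(j/k)C\le C$.

So the gain is at least $\lfloor k/(2-\delta)\rfloor$. This is at least $k/(2-\delta/2)$ when $k\ge8/\delta$.
\end{proof}

For bounded $k$, a set attaining $b(k)$ can be found exactly in polynomial time. To do so, apply \cite{GH} to each component of $H$, and divide the gain among the components by dynamic programming.

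\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the procedure of Theorem~\ref{thm:sse}, so that $\eta=1/32$ and $\delta=\Theta(\eps)$.

For (a), run Algorithm~1 for target $j$ with $\eps=1/(400\lceil\log_2(2j)\rceil)$. Since $s\le5j$, we have $s^{2400\eps}=O(1)$, and every call takes polynomial time. Theorem~\ref{thm:target} gives the result for the blocker problem and minimum $k$-cut.

For interdiction, the corresponding values $\delta_j$ do not increase with $j$. So the proof of Proposition~\ref{prop:budget} applies with $\delta=\delta_k$. The condition $k\ge8/\delta_k$ fails only when $k$ is below an absolute constant. We also run the exact algorithm for all gains below that constant, and return the best affordable set.

For (b), take a rational $\eps$ between $\rho/9600$ and $\rho/4800$. Each call has $s=O(k)$, so it takes time $2^{O(k^{\rho/2}\log^2(2k))}=2^{O(k^\rho)}$ times a polynomial. Now $\delta=\Theta(\rho)$ is a constant, and the gains below $8/\delta$ are again handled exactly.
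\end{proof}

\section{The converse reduction}\label{sec:converse}

The argument for part (b) works with any procedure whose parameters are constants. So in Theorem~\ref{thm:equiv}, statement (iii) implies (i) and (ii). It remains to prove the other direction.

We follow Manurangsi \cite{M} in cutting the promised set into singletons. When $s$ is very small, a solution could instead use large components, which would tell us nothing about small sets. We prevent this by attaching every vertex to an extra one.

\begin{theorem}\label{thm:converse}
Let $\gamma\in(0,1]$ be rational, and let $\eta=\gamma^2/256$. A polynomial time $(2-\gamma)$-approximation for two-weight interdiction, the two-weight blocker problem or minimum $k$-cut gives a polynomial time $(\eta,\eta)$-procedure.
\end{theorem}
\begin{proof}
Let $(A,s)$ be an expansion instance with a set $S$ of size $p\le s$ and retention at least $1-\eta$. We try every value of $p$. If some $A_{uu}\ge\eta$, return $\{u\}$. So assume that all diagonal entries are smaller than $\eta$, which implies $s\ge2$. Let $A'$ be $A$ with its diagonal set to zero.

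Let $\tau=\gamma/16$. Build a graph $H$ on the indices and one new vertex $z$. Join $u$ and $v$ by an edge of cost $A'_{uv}$ whenever this is positive. Join each $u$ to $z$ by an edge of cost $1+\tau-\sum_vA'_{uv}$, which is at least $\tau$. Then $H$ is connected, and $d(\{u\})=1+\tau$ for every index $u$.

Deleting all edges that meet $S$ has gain $p$ and cost
\[
(1+\tau)p-\tfrac12A'(S,S)\le\bigl(\tfrac12+\tau+\eta\bigr)p\le\bigl(\tfrac12+\tfrac\gamma8\bigr)p=:C.
\]
Run the approximation algorithm with budget $C$ or with target gain $p$, using the two-weight instance from Section~\ref{sec:problem} where needed. It returns a set $X$ with $c(X)\le C$ and $g(X)\ge p/(2-\gamma)$, or with $c(X)\le(2-\gamma)C$ and $g(X)\ge p$. In either case $g(X)\ge1$, $c(X)\le2p$, and
\[
c(X)\le(2-\gamma)\bigl(\tfrac12+\tfrac\gamma8\bigr)g(X)\le\bigl(1-\tfrac\gamma4\bigr)g(X).
\]

Let $U$ be the set of vertices separated from $z$ in $H-X$. Then $|U|\ge g(X)$ and $\partial U\se X$. Therefore
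\[
(1+\tau)|U|-A'(U,U)=d(U)\le c(X)\le\bigl(1-\tfrac\gamma4\bigr)|U|,
\]
and so $A'(U,U)\ge\gamma|U|/4$. Moreover, $X$ contains every edge from $U$ to $z$, so $|U|\le2p/\tau\le32s/\gamma$.

If $|U|\le s$, return $U$. Otherwise, Lemma~\ref{lem:thin} gives a subset of size $s$ with retention at least
\[
\frac\gamma4\cdot\frac{s-1}{|U|-1}\ge\frac\gamma4\cdot\frac{s/2}{32s/\gamma}=\eta.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:equiv}.

\section{Conclusion}

For minimum $k$-cut and for MST interdiction with two weights, small-set expansion is the only obstacle to a constant ratio below $2$. The reduction loses only a constant factor beyond the product $\eps\eta$, so any future improvement in algorithms for small-set expansion carries over directly.

The main question left open is whether the same is true for arbitrary weights. There the leader gains from nested components at several weight thresholds, and a deleted edge can be shared by components from different thresholds. We have not found a replacement for the laminar family $\L$ in that setting. It would also be interesting to know whether the failure of statement (iii) in Theorem~\ref{thm:equiv} implies a version of the Small Set Expansion Hypothesis with sets of linear size.

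\end{document}
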